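# Gaps in Fourier coefficients, $\mathfrak B$-free numbers and the divisor problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kowalski, Robert and Wu that $(x,x+x^{7/17+\varepsilon}]$ contains a positive proportion of $\mathfrak B$-free numbers, and of its consequence for primitive cusp forms. The argument also gives their exponent $\theta(\rho)$ for sparser sets of vanishing Hecke eigenvalues, except when $15/28<\rho<7/9$. In that interval we miss $\theta(\rho)$ by less than $0.0026$. Their proof omits a term there, and our exponent is at least as good as the one it yields.

## § 1. Introduction

Let $f(z)=\sum_{n\ge1}\lambda_f(n)e(nz)$ be a primitive cusp form of weight at least $2$, without complex multiplication. Serre [18, Th. 15] showed that for some $\delta>0$
$$
\pi_f(x):=|\{p\le x\mid \lambda_f(p)=0\}|\ll x(\log x)^{-1-\delta}. \tag{1.1}
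$$
He asked for bounds on the number $i_f(n)$ of consecutive zero coefficients following the index $n$. More generally, one looks for small $y$ such that
$$
|\{x<n\le x+y\mid \lambda_f(n)\ne0\}|\gg y. \tag{1.2}
$$

Let $\mathfrak B$ be a set of pairwise coprime integers $b>1$ with $\sum 1/b<\infty$. An integer is *$\mathfrak B$-free* if no element of $\mathfrak B$ divides it. Balog and Ono [2] noticed that (1.2) follows from results on such integers in short intervals, and Alkan [1] made use of stronger bounds for $\pi_f$. Kowalski, Robert and Wu [13, Theorem 1] state that, if $\pi_f(x)$ is essentially $O(x^\rho)$, then (1.2) holds for $y\ge x^{\theta(\rho)+\varepsilon}$, where
$$
\theta(\rho)=\begin{cases}
1/4 & 0\le\rho\le 1/3,\\
10\rho/(19\rho+7) & 1/3<\rho\le 9/17,\\
3\rho/(4\rho+3) & 9/17<\rho\le 15/28,\\
5/16 & 15/28<\rho\le 5/8,\\
22\rho/(24\rho+29) & 5/8<\rho\le 9/10,\\
7\rho/(9\rho+8) & 9/10<\rho\le 1.
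\end{cases} \tag{1.3}
$$
As far as we know, the unconditional value $\theta(1)=7/17$ has not been improved or given another proof.

Our proof rests on three observations.

1. If $m$ has a very large prime factor, each balanced factorization of $m$ produces a small divisor of $m$. Comparing the two counts reduces the problem to a bound for $\sum_c|\Delta(x/c)|$, where $\Delta$ is the error term in Dirichlet's divisor problem.
2. Voronoi's formula turns this sum into one with phase $A\sqrt l$. The substitution $l=v^2$ makes the phase quadratic, so Poisson summation can be carried out exactly.
3. We look for integers $cm$ in which $m$ has no small prime factor. The small elements of $\mathfrak B$ then only restrict $c$, and never enter the sieve.

This removes the triple exponential sums of [13], the double large sieve, the Weyl shifts, and the van der Corput transformations with their error terms and separation of variables. Buchstab's function, the inclusion–exclusion over $\mathfrak B$ and the estimate of Filaseta and Trifonov are not needed either. For $7/17$ we quote only Voronoi's formula, the fundamental lemma of the sieve, and a spacing theorem of Robert and Sargos [16] that is also used in [13].

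**We do not obtain (1.3) for $15/28<\rho<7/9$.** For these $\rho$ the proof in [13] is also incomplete, for a reason given in Remark 2. For all other $\rho$ we prove the theorem at full strength.

Several ideas are borrowed. Detecting $\mathfrak B$-free numbers through factorizations goes back to Szemerédi [19] and Bantle and Grupp [3], and sifted weights are due to Wu [21]. Matomäki [14] gives a general formulation of that method. Proposition 1 is the counterpart of the type I estimates of [13]. Its combination of Cauchy's inequality, Poisson summation and fourth moments comes from [13], [16] and [17], and its dissection into blocks from Heath-Brown [9]. Lemma 3.2 is the estimate used in [13] for small $\rho$. Related work on smooth numbers is in [7] and [20].

**Notation.** We write $e(t)=\exp(2\pi it)$, $\psi(t)=t-\lfloor t\rfloor-\frac12$ and $\widehat g(\xi)=\int g(v)e(-\xi v)\,dv$. The notation $m\sim M$ means $M\le m<2M$. With $\tau$ the divisor function and $\gamma$ Euler's constant,
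$$
\Delta(t)=\sum_{n\le t}\tau(n)-t(\log t+2\gamma-1).
$$
An integer is *$w$-smooth* if its prime factors are at most $w$. Throughout, $x$ is large and $\varepsilon>0$ is arbitrarily small.

## § 2. Applications of $\mathfrak B$-free numbers

Put $\theta^*(\rho)=\theta(\rho)$ if $\rho\notin(15/28,7/9)$, and otherwise
$$
\theta^*(\rho)=\begin{cases}
3\rho/(4\rho+3) & 15/28<\rho\le 393/724,\\
131/416 & 393/724<\rho\le 131/208,\\
208\rho/(208\rho+285) & 131/208<\rho\le 77/104,\\
2\rho/(3\rho+2) & 77/104<\rho<7/9.
\end{cases} \tag{2.1}
$$

**Theorem 1.** *Let $f$ be a primitive cusp form of weight at least $2$, of any level and nebentypus, not of CM type. Suppose that*
$$
\pi_f(x)\ll x^\rho(\log\log x)^{\Psi}(\log x)^{-\Theta}, \tag{2.2}
$$
*where $0\le\rho\le1$ and $\Psi,\Theta$ are real, with $\Theta>1$ if $\rho=1$. Then (1.2) holds for $x\ge x_0(f,\varepsilon)$ and $y\ge x^{\theta^*(\rho)+\varepsilon}$, with a constant depending on $f$ and $\varepsilon$. In particular $i_f(n)\ll_{f,\varepsilon}n^{\theta^*(\rho)+\varepsilon}$.*

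*Proof.* Apply Corollary 4 below to $\mathfrak P=\{p\mid\lambda_f(p)=0\}$. Its hypotheses follow from (2.2). If $n$ is squarefree and has no prime factor in $\mathfrak P$, then $\lambda_f(n)=\prod_{p\mid n}\lambda_f(p)\neq0$. $\square$

By (1.1) we may always take $\rho=1$.

**Corollary 1.** *For every $f$ as in Theorem 1, without assuming (2.2), the bound (1.2) holds for $x\ge x_0(f,\varepsilon)$ and $y\ge x^{7/17+\varepsilon}$.*

**Remark 1.** The difference $\theta^*(\rho)-\theta(\rho)$ is largest at $\rho=77/104$, where it is $0.00252\ldots$. For elliptic curves over $\mathbb Q$ without complex multiplication, Elkies [5] allows $\rho=3/4$. We then get $6/17$, where [13] states $33/94$. Like [13, Theorem 1], our results concern primitive forms and not their linear combinations.

## § 3. Exponential sums and mean values of $\Delta$

We use four known results. The first is the truncated Voronoi formula [11, Ch. 3]: for $1\le L_0\le t$,
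$$
\Delta(t)=\frac{t^{1/4}}{\pi\sqrt2}\sum_{l\le L_0}\frac{\tau(l)}{l^{3/4}}\cos\Big(4\pi\sqrt{lt}-\frac\pi4\Big)+O\big(t^{1/2+\varepsilon}L_0^{-1/2}\big). \tag{3.1}
$$
The second is [16, Theorem 2]: for fixed real $\beta\ne0,1$, and all $M\ge1$ and $\delta>0$,
$$
\big|\{m_1,\dots,m_4\sim M\mid |m_1^\beta+m_2^\beta-m_3^\beta-m_4^\beta|\le\delta M^\beta\}\big|\ll M^\varepsilon(M^2+\delta M^4). \tag{3.2}
$$
Majorizing $[0,Z]$ by a Fejér kernel, we deduce that for $|a_m|\le1$ and $Z>0$
$$
\int_0^Z\Big|\sum_{m\sim M}a_me\big(z(m/M)^\beta\big)\Big|^4dz\ll M^\varepsilon(ZM^2+M^4). \tag{3.3}
$$
The third is the classical exponent pair $(\frac29,\frac{11}{18})$ [8, Ch. 3]: for $L\ge1$ and $A\neq0$,
$$
\sum_{l\sim L}e\big(A\sqrt{l/L}\big)\ll(|A|/L)^{2/9}L^{11/18}+L/|A|. \tag{3.4}
$$
The fourth, needed only when $15/28<\rho<7/9$, is Huxley's bound [10]:
$$
\Delta(t)\ll t^{\omega+\varepsilon},\qquad\omega=131/416. \tag{3.5}
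$$

Fix a smooth function $g\ge0$ supported in $[\frac12,2]$, with $g(v)\ge2v$ on $[1,\sqrt2]$. For $L\ge1$ put
$$
S(A)=\sum_{l\ge1}\frac{g(\sqrt{l/L})}{2\sqrt{l/L}}\,e\big(A\sqrt{l/L}\big),\qquad S^*(j)=\max_{j\le A\le j+1}|S(A)|.
$$

**Lemma 3.1.** *If $T\ge2$ and $L\le T^2$, then*
$$
\sum_{T^{1/3}\le j\le T}S^*(j)^4\ll T^{1+\varepsilon}L^2.
$$

*Proof.* It suffices to treat $j\sim Z$, where $T^{1/3}\le Z\le T$. We shall find a function $G$ such that, for $Z\le A\le3Z$,
$$
S(A)=\int_{\mathbb R}\widehat g(B-A)G(B)\,dB+O(1),\qquad \sup_{\mathbb R}|G|\ll Z^{1/2},\qquad\int_{Z/2}^{4Z}|G|^4\ll Z^{1+\varepsilon}L^2. \tag{3.6}
$$
Hölder's inequality then gives
$$
S^*(j)^4\ll1+\int_{\mathbb R}(1+|B-j|)^{-4}|G(B)|^4\,dB.
$$
On summing over $j\sim Z$, the range $B\notin[Z/2,4Z]$ contributes $O(1)$, and the lemma follows.

Suppose first that $L^2\le Z$. By Fourier inversion, the first part of (3.6) holds with
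$$
G(B)=\sum_{L/4\le l\le4L}\tfrac12(L/l)^{1/2}e\big(B\sqrt{l/L}\big).
$$
The second part is trivial, and the third follows from (3.3) with $\beta=\frac12$.

Now suppose that $L^2>Z$. Poisson summation and the substitution $l=Lv^2$ give
$$
S(A)=L\sum_{k\in\mathbb Z}\int g(v)e(Av-kLv^2)\,dv.
$$
The term $k=0$ is $L\widehat g(-A)\ll1$, because $L\le Z^6$. Put $K=6Z/L$. If $k<0$ or $k>K$, the derivative of the phase has modulus at least $|k|L/2$. Two integrations by parts bound the integral by $O((kL)^{-2})$, so these terms contribute $O(1)$. For $1\le k\le K$, Fresnel's integral gives the identity
$$
\int g(v)e(Av-kLv^2)\,dv=\frac{e(-1/8)}{\sqrt{2kL}}\int\widehat g(B-A)\,e\Big(\frac{B^2}{4kL}\Big)dB.
$$
We therefore take
$$
G(B)=e(-1/8)\sum_{1\le k\le K}\Big(\frac L{2k}\Big)^{1/2}e\Big(\frac{B^2}{4kL}\Big)\ll(LK)^{1/2}\ll Z^{1/2}.
$$
Consider the terms $k\sim K_1$, where $K_1\le K$. The variable $z=B^2/(4K_1L)$ has size $Z_1=Z^2/(K_1L)\gg Z$ on $[Z/2,4Z]$. By (3.3) with $\beta=-1$, the fourth moment of these terms is
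$$
\ll Z^\varepsilon\Big(\frac L{K_1}\Big)^2\frac Z{Z_1}\big(Z_1K_1^2+K_1^4\big)\ll Z^\varepsilon L^2(Z+K^2).
$$
Since $K^2\le36Z$, this proves (3.6). $\square$

**Proposition 1.** *For $1\le N\le x^{1/5}$ we have $\sum_{c\sim N}|\Delta(x/c)|\ll x^\varepsilon E$ with either of the choices*
$$
\text{(i)}\ \ E=x^{1/3}N^{4/9},\qquad\qquad\text{(ii)}\ \ E=x^{1/3}N^{1/3}+x^{5/16}N^{29/48}.
$$

*Proof.* In both cases $E^3\ge xN$, and $L_0=xN/E^2$ lies in $[1,x/(2N)]$. Apply (3.1) with this $L_0$. The error terms contribute $O(x^\varepsilon E)$ in total. Split the sum over $l$ into ranges $l\sim L$ with $1\le L\le L_0$, and put
$$
T=\sqrt{xL/N},\qquad A_c=2T(c/N)^{-1/2},\qquad F(l)=\sum_{c\sim N}a_ce\big(A_c\sqrt{l/L}\big),
$$
where $a_c=(N/c)^{1/4}\operatorname{sgn}\Delta(x/c)$. The range $l\sim L$ contributes $O\big(x^\varepsilon T^{1/2}L^{-1}\sum_{l\sim L}|F(l)|\big)$. By Cauchy's inequality it is enough to prove that
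$$
\mathcal M:=\frac TL\sum_{l\sim L}|F(l)|^2\ll x^\varepsilon E^2.
$$
We record that
$$
N^2\le T\le x/E,\qquad TN\le E^2,\qquad L=NT^2/x,\qquad|A_c-A_{c'}|\asymp T|c-c'|/N.
$$

(i) Let $r(j)$ be the number of pairs $c<c'$, both $\sim N$, with $\lfloor A_c-A_{c'}\rfloor=j$. It vanishes unless $T^{1/3}\le j\le T$. Clearly $\sum r(j)\ll N^2$, and (3.2) with $\beta=-\frac12$ gives
$$
\sum_j r(j)^2\ll x^\varepsilon(N^2+N^4/T)\ll x^\varepsilon N^2.
$$
Insert the weight defining $S$ and expand the square. Hölder's inequality and Lemma 3.1 give
$$
\begin{aligned}
\sum_{l\sim L}|F(l)|^2&\ll NL+\sum_jr(j)S^*(j)\\
&\ll NL+\Big(\sum r(j)\Big)^{1/2}\Big(\sum r(j)^2\Big)^{1/4}\big(T^{1+\varepsilon}L^2\big)^{1/4}\\
&\ll NL+x^\varepsilon N^{3/2}T^{1/4}L^{1/2}.
\end{aligned}
$$
Hence
$$
\mathcal M\ll TN+x^{1/2+\varepsilon}NT^{1/4}\le E^2+x^{3/4+\varepsilon}NE^{-1/4}\ll x^\varepsilon E^2.
$$

(ii) Put $Q=TN^2/E^2$, so that $Q\le N$. If $Q<1$, the trivial bound $\mathcal M\ll TN^2$ suffices. Otherwise cut the range of $c$ into $O(N/Q)$ intervals of length at most $Q$. Cauchy's inequality gives
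$$
\mathcal M\ll\frac{TN}{LQ}\bigg(NL+\sum_{0<|c-c'|\le Q}\Big|\sum_{l\sim L}e\big((A_c-A_{c'})\sqrt{l/L}\big)\Big|\bigg).
$$
Now apply (3.4), noting that $TQ/(NL)=x/E^2$. Its second term contributes $O(NL\log x)$ to the bracket. Therefore
$$
\mathcal M\ll E^2\log x+TN^2(x/E^2)^{2/9}L^{-7/18}.
$$
We have $TL^{-7/18}\le(x/N)^{1/2}L_0^{1/9}$. So the last term is at most $x^{5/6}N^{29/18}E^{-2/3}\le E^2$. $\square$

Proposition 1 and (3.5) give the following.

**Corollary 2.** *For $0\le\nu\le\frac15$ we have $\sum_{c\le x^\nu}|\Delta(x/c)|\ll x^{\varphi(\nu)+\varepsilon}$, where*
$$
\varphi(\nu)=\min\Big\{\tfrac13+\tfrac49\nu,\ \ \max\big(\tfrac13+\tfrac13\nu,\ \tfrac5{16}+\tfrac{29}{48}\nu\big),\ \ \omega+(1-\omega)\nu\Big\}.
$$

The two remaining lemmas are not needed for Corollary 3, which gives the exponent $7/17$. They use the standard inequality [8, Appendix]
$$
\sum_{m\sim M}\psi(u_m)\ll\frac M{H_0}+\sum_{h\le H_0}\frac1h\Big|\sum_{m\sim M}e(hu_m)\Big|\qquad(H_0\ge1). \tag{3.7}
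$$

**Lemma 3.2.** *For $1\le M\le t^{1/2}$ we have $\sum_{m\sim M}\psi(t/m)\ll t^\varepsilon E$, where $E=t^{3/19}M^{7/19}+M^{3/4}$.*

*Proof.* We may assume that $M>E$, which implies $M>t^{1/4}$. The third derivative test of Robert and Sargos [15, Theorem 1], applied to the function $t/m$, states that
$$
\frac1H\sum_{h\sim H}\Big|\sum_{m\sim M}e\Big(\frac{ht}m\Big)\Big|\ll M^\varepsilon\bigg\{(t^3HM^6)^{1/18}+(tHM)^{1/5}+M^{3/4}+\Big(\frac{M^4}{tH}\Big)^{1/3}\bigg\}.
$$
For $1\le H\le M/E$, each term in the braces is at most $E$. For the second term, use $tM^2\le(t^3M^7)^{6/19}$, which holds because $t\le M^4$. Now apply (3.7) with $H_0=M/E$. $\square$

**Lemma 3.3.** *If $0<y\le x^{1/2}$, then $O(x^{1/4})$ integers in $(x,x+y]$ are divisible by a square $q^2$ with $q>x^{1/4}$.*

*Proof.* Write such an integer as $kq^2$. If $q>x^{3/8}$, then $k\le2x^{1/4}$, and each $k$ allows at most one $q$.

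For $x^{1/4}\le M\le x^{3/8}$, the number of pairs $(k,q)$ with $q\sim M$ is
$$
\sum_{q\sim M}\Big\{\frac y{q^2}+\psi\Big(\frac x{q^2}\Big)-\psi\Big(\frac{x+y}{q^2}\Big)\Big\}.
$$
Put $\lambda=x/M^4$. Van der Corput's second derivative test [8, Theorem 2.2] bounds the inner sum in (3.7) by $O(M(h\lambda)^{1/2}+(h\lambda)^{-1/2})$. With $H_0=\lambda^{-1/3}$, the number of pairs is
$$
\ll y/M+(x/M)^{1/3}+M^2x^{-1/2}.
$$
Summing over dyadic values of $M$ gives $O(x^{1/4})$. $\square$

## § 4. $\mathfrak B$-free numbers in short intervals

Erdős [6] proved that, for some $\theta<1$, the interval $(x,x+x^\theta]$ contains a $\mathfrak B$-free number once $x$ is large. Later exponents, up to $\varepsilon$, include

- $1/2$ (Szemerédi [19]),
- $9/20$ (Bantle and Grupp [3]),
- $17/41$ (Wu [21]),
- $40/97$ (Sargos and Wu [17]),
- $7/17$ (Kowalski, Robert and Wu [13]).

We first isolate a property that does not involve $\mathfrak B$. Let $\frac14<\theta<\frac12$ and $0<\alpha<1$, and put $I=(x,x+x^\theta]$. Given $\eta>0$, let
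$$
R(c)=\big|\{m\mid cm\in I,\ \text{ every prime factor of $m$ lies in }[x^\eta,x^\alpha]\}\big|.
$$
Call $(\theta,\alpha)$ *admissible* if there are constants $\eta,\kappa,\sigma>0$ and $\nu\ge0$, with $\nu+\sigma\le\alpha$, such that
$$
R(c)\ge\frac{\kappa x^\theta}{c\log x}-\mathcal E(c)\qquad(x^\nu<c\le x^{\nu+\sigma}), \tag{4.1}
$$
where $\mathcal E(c)\ge0$ and $\sum_c\mathcal E(c)=o(x^\theta)$. We shall use several times the fact that
$$
\text{an integer $n\le2x$ has at most $2^{2/\eta}$ divisors with no prime factor below $x^\eta$.} \tag{4.2}
$$

**Proposition 2.** *Let $(\theta,\alpha)$ be admissible. Suppose that only $o(x^\theta)$ of the $x^\alpha$-smooth integers in $I$ are divisible by an element $b>x^\theta$ of $\mathfrak B$. Then, for large $x$ and all $y\ge x^\theta$, the interval $(x,x+y]$ contains $\gg y$ integers that are $\mathfrak B$-free.*

**Proposition 3.** *Let $0\le\nu<\frac15$ and $(1+3\nu)/4<\theta<\frac12$. Suppose that, for some $\delta>0$,*
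$$
\sum_{c\le t^{\nu+\delta}}|\Delta(t/c)|\ll t^{\theta-\delta}\qquad(t\to\infty). \tag{4.3}
$$
*Then $(\theta,\alpha)$ is admissible whenever $(1-\nu)/2<\alpha<1$.*

**Proposition 4.** *Let $\frac14<\theta<\frac12<\alpha<1$. If $19\theta+7\alpha>10$ and $4\theta+3\alpha>3$, then $(\theta,\alpha)$ is admissible.*

We have $\varphi(\nu)\ge(1+3\nu)/4$ on $[0,\frac15]$, and $\varphi$ is continuous. So Corollary 2 and Proposition 3 show that
$$
(\theta,\alpha)\ \text{is admissible if}\quad 0\le\nu<\tfrac15,\quad\varphi(\nu)<\theta<\tfrac12,\quad\tfrac12(1-\nu)<\alpha<1. \tag{4.4}
$$

**Corollary 3.** *For every $\mathfrak B$, all $x\ge x_0(\mathfrak B,\varepsilon)$ and all $y\ge x^{7/17+\varepsilon}$, the interval $(x,x+y]$ contains $\gg_{\mathfrak B,\varepsilon}y$ integers that are $\mathfrak B$-free.*

*Proof.* For $\nu=\frac3{17}$ we have $\frac13+\frac49\nu=\frac12(1-\nu)=\frac7{17}$. Hence $(\theta,\theta)$ is admissible for $\theta=\frac7{17}+\varepsilon$. The elements of $\mathfrak B$ are pairwise coprime, so at most $\pi(x^\theta)=o(x^\theta)$ of them are $x^\theta$-smooth. Each element exceeding $x^\theta$ has at most one multiple in $I$. Thus Proposition 2 applies. $\square$

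**Corollary 4.** *Let $0\le\rho\le1$. Let $\mathfrak P$ be a set of primes with $\sum_{p\in\mathfrak P}1/p<\infty$ and $|\mathfrak P\cap[1,t]|\ll t^{\rho+o(1)}$. For $x\ge x_0(\mathfrak P,\varepsilon)$ and $y\ge x^{\theta^*(\rho)+\varepsilon}$, the interval $(x,x+y]$ contains $\gg_{\mathfrak P,\varepsilon}y$ squarefree integers with no prime factor in $\mathfrak P$.*

*Proof.* The hypothesis persists when $\rho$ increases. So we may assume that $\rho\ge\frac13$, and that $\rho$ is not in $(\frac{393}{724},\frac{131}{208})$, where $\theta^*$ is constant. Put
$$
\theta_0=\theta^*(\rho),\qquad\alpha_0=\theta_0/\rho,\qquad\theta=\theta_0+\varepsilon,\qquad\alpha=\alpha_0+\varepsilon/2.
$$
Then $\alpha\rho<\theta$. We claim that $(\theta,\alpha)$ is admissible.

If $\rho\le\frac{393}{724}$, then $\theta_0=\max\{10\rho/(19\rho+7),\,3\rho/(4\rho+3)\}$ and $\frac12<\alpha_0\le\frac34$. Hence $19\theta_0+7\alpha_0\ge10$ and $4\theta_0+3\alpha_0\ge3$, and Proposition 4 applies.

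If $\rho\ge\frac{131}{208}$, put $\nu=1-2\alpha_0$, which lies in $[0,\frac3{17}]$. Direct substitution gives:

| range of $\rho$ | value of $\theta_0$ |
|---|---|
| $[131/208,\ 77/104]$ | $\omega+(1-\omega)\nu$ |
| $[77/104,\ 7/9]$ | $\frac13+\frac13\nu$, with $\nu\le\frac1{13}$ |
| $[7/9,\ 9/10]$ | $\frac5{16}+\frac{29}{48}\nu$, with $\nu\ge\frac1{13}$ |
| $[9/10,\ 1]$ | $\frac13+\frac49\nu$ |

The second and third expressions agree at $\nu=\frac1{13}$. Thus $\theta_0\ge\varphi(\nu)$ in every case, and (4.4) proves the claim.

Now take $\mathfrak B=\mathfrak P\cup\{p^2\mid p\notin\mathfrak P\}$. The primes of $\mathfrak P$ in $(x^\theta,x^\alpha]$ divide at most $x^{\alpha\rho+o(1)}$ integers of $I$. The squares $p^2>x^\theta$ with $p\le x^{1/4}$ divide at most $x^{1/4}$ of them. By Lemma 3.3, the larger squares divide $O(x^{1/4})$ of them. All three bounds are $o(x^\theta)$, so Proposition 2 applies. $\square$

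**Remark 2.** (i) We describe the omission in [13], using the numbering of the arXiv version. Condition (5.15) of Corollary 9 there is deduced from the bound (5.10), which contains the term $(XH^2N)^{1/2}$. That bound has to be smaller than $MN$ for $X=x/y$ and $H=MN/y$. For these values
$$
(XH^2N)^{1/2}=MN\,(xN/y^3)^{1/2}.
$$
So one needs $N\le y^3/x$, a condition missing from (5.15). It corresponds to the term $x^{1/3}N^{1/3}$ in our Proposition 1(ii).

In the application $N$ is about $x^{1-2\theta/\rho}$, and the missing condition becomes $\theta\ge\max\{\frac13,2\rho/(3\rho+2)\}$. For $\rho>15/28$, the exponent (1.3) satisfies this exactly when $\rho\ge7/9$. For $15/28<\rho<7/9$, the argument of [13] therefore gives only
$$
\min\Big\{\frac{3\rho}{4\rho+3},\ \max\Big(\frac13,\frac{2\rho}{3\rho+2}\Big)\Big\}\ \ge\ \theta^*(\rho).
$$
We have no reason to think that the statement (1.3) is false.

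(ii) In this interval, any value of $\omega$ valid in (3.5) gives the exponent $\max\{\omega,\rho/(\rho+2-2\omega)\}$ by the proof above. The value $\omega=11/36$ would give (1.3) for all $\rho$. The exponential sum bound in the recent preprint [4, Theorem 1.2] yields $\omega=209/670$. Granting it, (1.3) also holds for $\rho\le427/670$, and the remaining loss is below $0.0018$. We have not used that preprint.

## § 5. Proof of Proposition 2

First let $y=x^\theta$. Put $\beta=\prod_{b\in\mathfrak B}(1-1/b)>0$ and fix a large number $\ell$. Let $\mathcal C$ be the set of $c\in(x^\nu,x^{\nu+\sigma}]$ that are divisible by no element $b\le\ell$ of $\mathfrak B$. This condition is periodic and has density at least $\beta$, so
$$
\sum_{c\in\mathcal C}\frac1c\ge(\beta\sigma+o(1))\log x.
$$
By (4.1), $\sum_{c\in\mathcal C}R(c)\ge(\kappa\beta\sigma+o(1))y$. By (4.2), the products $cm$ counted here give at least $(\kappa_1+o(1))y$ distinct integers of $I$, where $\kappa_1=2^{-2/\eta}\kappa\beta\sigma$ does not depend on $\ell$.

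These integers are $x^\alpha$-smooth. Once $x^\eta>\ell$, none is divisible by an element $b\le\ell$ of $\mathfrak B$, since such a $b$ is coprime to $m$ and does not divide $c$. The elements $b\in(\ell,y]$ remove at most $2y\sum_{b>\ell}1/b$ of them, which is at most $\kappa_1y/2$ if $\ell$ is large enough. The elements $b>y$ remove $o(y)$ by hypothesis. This settles the case $y=x^\theta$.

For larger $y$, use the consecutive intervals $(x_j,x_{j+1}]$ with $x_1=x$ and $x_{j+1}=x_j+x_j^\theta$. Those contained in $(x,x+y]$ cover at least a third of it. $\square$

## § 6. Proof of Proposition 3

Let $u\ge2$ and $\eta>0$ be constants, to be chosen later. Put
$$
z=x^\eta,\qquad D=z^u,\qquad W=\prod_{p<z}\Big(1-\frac1p\Big)\asymp\frac1{\eta\log x}.
$$
Call an integer *rough* if it has no prime factor below $z$. We use the fundamental lemma of the sieve [12, Ch. 6] in the following form.

*Let $j\in\{1,2\}$, and let $g_j$ be multiplicative with $g_j(p)=1-(1-1/p)^j$. Let $(w_n)$ be non-negative and finitely supported. Suppose that $\sum_{d\mid n}w_n=g_j(d)\Lambda+r_d$ for squarefree $d$, where $\Lambda\ge0$. Then, with absolute implied constants,*
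$$
\sum_{n\text{ rough}}w_n=\Lambda W^j\big(1+O(e^{-u})\big)+O\Big(\sum_{d\le D}\mu^2(d)|r_d|\Big). \tag{6.1}
$$

**Lemma 6.1.** *Let $\mathcal A$ be a finite set of pairs $(a,b)$ of positive integers. Suppose that, for all $d_1,d_2\le D$, the number of its pairs with $d_1\mid a$ and $d_2\mid b$ is $\Lambda/(d_1d_2)+O(E)$. Then the number of its pairs with $ab$ rough is*
$$
\Lambda W^2\big(1+O(e^{-u})\big)+O(D^2E).
$$

*Proof.* For squarefree $d$ we have
$$
\mathbf 1_{d\mid ab}=\prod_{p\mid d}\big(\mathbf 1_{p\mid a}+\mathbf 1_{p\mid b}-\mathbf 1_{p\mid a}\mathbf 1_{p\mid b}\big).
$$
Expanding the product gives the main term $g_2(d)\Lambda$, and one error $O(E)$ for each pair $(d_1,d_2)$ with least common multiple $d$. Apply (6.1). $\square$

Fix $\sigma>0$ so small that
$$
\sigma<\min\Big\{\alpha-\frac{1-\nu}2,\ \frac\delta2,\ \frac15-\nu,\ \frac1{10}\Big\},\qquad\frac{1+3\nu+3\sigma}4<\theta-\sigma.
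$$
We shall arrange that $u\eta\le\sigma/5$. For $x^\nu<c\le x^{\nu+\sigma}$ put
$$
X=x/c,\qquad Y=x^\theta/c,\qquad J=(X,X+Y],\qquad U=X^{1/4},\qquad V=Ux^{-\sigma}.
$$
Then $Y\le U^2$ and $D^2<V$. Define
$$
E_c=U+\max_{d\le D^2}\Big\{\Big|\Delta\Big(\frac Xd\Big)\Big|+\Big|\Delta\Big(\frac{X+Y}d\Big)\Big|\Big\}.
$$
By (4.3) with $t=x$ and $t=x+x^\theta$,
$$
\sum_cD^2E_c\ll D^2x^{(1+3\nu+3\sigma)/4}+D^4x^{\theta-\delta}=o(x^\theta). \tag{6.2}
$$

We compare the two counts
$$
\begin{aligned}
S_1&=|\{(a,b)\mid ab\in J,\ ab\text{ rough},\ a>U,\ b>U\}|,\\
S_2&=|\{(r,m)\mid m\in J,\ m\text{ rough},\ r\mid m,\ r\le V\}|.
\end{aligned}
$$

**Lemma 6.2.** *We have $2^{2/\eta}R(c)\ge S_1-2S_2$.*

*Proof.* Suppose that $m\in J$ has a prime factor $p>x^\alpha$, and that $m=ab$ with $a,b>U$. Then $p$ divides $a$ or $b$. If $a=pr$, then
$$
r=\frac m{pb}<\frac{2X}{x^\alpha U}\le2Ux^{(1-\nu)/2-\alpha}\le V,
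$$
and $r$ determines $(a,b)$. The case $p\mid b$ is symmetric. So $m$ contributes at most $0$ to $S_1-2S_2$. The other rough integers of $J$ are those counted by $R(c)$, and by (4.2) each contributes at most $2^{2/\eta}$. $\square$

**Lemma 6.3.** *With absolute implied constants,*
$$
\begin{aligned}
S_1&=2YW^2\log U+O\big(e^{-u}YW^2\log x+D^2E_c\big),\\
S_2&\le YW^2\log V+O\big((e^{-u}+u\eta)YW^2\log x+D^2E_c\big).
\end{aligned}
$$

*Proof.* Let $d_1,d_2\le D$ and $d=d_1d_2$. The number of pairs with $ab\in J$, $d_1\mid a$ and $d_2\mid b$ is
$$
\sum_{dn\in J}\tau(n)=\frac Yd\Big(\log\frac Xd+2\gamma\Big)+O(E_c).
$$
The number of these pairs with $a\le U$ is
$$
\sum_{a'\le U/d_1}\Big(\frac Y{da'}+O(1)\Big)=\frac Yd\Big(\log\frac U{d_1}+\gamma\Big)+O(U).
$$
The same holds for $b\le U$, with $d_2$ in place of $d_1$. No pair has both $a\le U$ and $b\le U$. Since $X=U^4$, subtraction leaves $(2Y\log U)/d+O(E_c)$ pairs with $a,b>U$. Lemma 6.1 now gives the formula for $S_1$.

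For $S_2$, apply (6.1) with $j=1$ to the cofactor $m/r$, for each rough $r\le V$. This gives
$$
S_2\le YW\big(1+O(e^{-u})\big)\sum_{\substack{r\le V\\ r\text{ rough}}}\frac1r+O(DV).
$$
The terms $r\le D^2$ sum to at most $\prod_{z\le p\le D^2}(1-1/p)^{-1}\ll u$. For the others, apply (6.1) to $w_r=1/r$ on $(D^2,V]$, with $\Lambda=\log(V/D^2)$ and $r_d\ll D^{-2}$. Altogether the sum over $r$ is at most
$$
\big(1+O(e^{-u})\big)W\log V+O(u).
$$
Since $uYW\ll u\eta YW^2\log x$, the bound for $S_2$ follows. $\square$

As $\log U-\log V=\sigma\log x$, Lemmas 6.2 and 6.3 give
$$
2^{2/\eta}R(c)\ge\big(2\sigma-O(e^{-u}+u\eta)\big)YW^2\log x-O(D^2E_c).
$$
Choose first $u$ large and then $\eta$ small, so that $u\eta\le\sigma/5$ and the bracket is at least $\sigma$. Since $W^2\gg(\log x)^{-2}$, this inequality and (6.2) prove (4.1). $\square$

## § 7. Proof of Proposition 4

We keep the notation $z,D,W$ of § 6 and take $\nu=0$. Fix $\sigma>0$ so small that $3\sigma<1-\alpha$ and that $\mu=1-\alpha+\sigma$ satisfies
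$$
\mu<\tfrac12-\sigma,\qquad\max\Big\{\frac{3+7\mu}{19},\ \frac{3\mu}4\Big\}<\theta-3\sigma.
$$
Let $u$ be a large absolute constant and let $\eta=\sigma/(2u)$, so that $D^2=x^\sigma$. Put
$$
A=2x^{1-\alpha},\qquad k=\lfloor\sigma\log x\rfloor,\qquad A'=2^kA\le2x^\mu.
$$
For $1<c\le x^\sigma$, let $\mathcal A$ be the set of pairs $(a,b)$ with $A\le a<A'$ and $cab\in I$. Both $a$ and $b$ are then at most $x^\alpha$.

Let $d_1,d_2\le D$ and $d=d_1d_2$. The number of pairs in $\mathcal A$ with $d_1\mid a$ and $d_2\mid b$ is
$$
\sum_{A/d_1\le a'<A'/d_1}\bigg\{\frac{x^\theta}{cda'}+\psi\Big(\frac x{cda'}\Big)-\psi\Big(\frac{x+x^\theta}{cda'}\Big)\bigg\}=\frac{x^\theta k\log2}{cd}+O(x^{\theta-3\sigma}).
$$
Here we applied Lemma 3.2 to each of the $k$ dyadic ranges. This is allowed because $x/(cd)\ge x^{1-2\sigma}\ge A'^2$.

Lemma 6.1 and (4.2) now give
$$
2^{2/\eta}R(c)\ge\frac{x^\theta kW^2\log2}{2c}-O(x^{\theta-2\sigma}).
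$$
The main term is $\gg x^\theta/(c\log x)$, and the error terms sum over $c$ to $O(x^{\theta-\sigma})$. This proves (4.1). $\square$

## References

[1] E. Alkan, Nonvanishing of Fourier coefficients of modular forms, *Proc. Amer. Math. Soc.* **131** (2003), 1673–1680.

[2] A. Balog & K. Ono, The Chebotarev density theorem in short intervals and some questions of Serre, *J. Number Theory* **91** (2001), 356–371.

[3] G. Bantle & F. Grupp, On a problem of Erdős and Szemerédi, *J. Number Theory* **22** (1986), 280–288.

[4] X. Cen, X. Gao, C. Zhang & J. Zhang, A new bound for the Gauss circle problem, arXiv:2610.21730.

[5] N. Elkies, Distribution of supersingular primes, *Astérisque* **198–200** (1991), 127–132.

[6] P. Erdős, On the difference of consecutive terms of sequences defined by divisibility properties, *Acta Arith.* **12** (1966), 175–182.

[7] J. B. Friedlander & J. C. Lagarias, On the distribution in short intervals of integers having no large prime factor, *J. Number Theory* **25** (1987), 249–273.

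[8] S. W. Graham & G. Kolesnik, *Van der Corput's Method of Exponential Sums*, Cambridge University Press, 1991.

[9] D. R. Heath-Brown, The Pjateckiĭ-Šapiro prime number theorem, *J. Number Theory* **16** (1983), 242–266.

[10] M. N. Huxley, Exponential sums and lattice points III, *Proc. London Math. Soc.* **87** (2003), 591–609.

[11] A. Ivić, *The Riemann Zeta-Function*, Wiley, 1985.

[12] H. Iwaniec & E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.

[13] E. Kowalski, O. Robert & J. Wu, Small gaps in coefficients of $L$-functions and $\mathfrak B$-free numbers in short intervals, *Rev. Mat. Iberoamericana* **23** (2007), 281–326; arXiv:math/0507001.

[14] K. Matomäki, On the distribution of $\mathfrak B$-free numbers and non-vanishing Fourier coefficients of cusp forms, *Glasgow Math. J.* **54** (2012), 381–397.

[15] O. Robert & P. Sargos, A third derivative test for mean values of exponential sums with application to lattice point problems, *Acta Arith.* **106** (2003), 27–39.

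[16] O. Robert & P. Sargos, Three-dimensional exponential sums with monomials, *J. reine angew. Math.* **591** (2006), 1–20.

[17] P. Sargos & J. Wu, Multiple exponential sums with monomials and their applications in number theory, *Acta Math. Hungar.* **87** (2000), 333–354.

[18] J.-P. Serre, Quelques applications du théorème de densité de Chebotarev, *Publ. Math. IHÉS* **54** (1981), 323–401.

[19] E. Szemerédi, On the difference of consecutive terms of sequences defined by divisibility properties II, *Acta Arith.* **23** (1973), 359–361.

[20] A. Weingartner, Somewhat smooth numbers in short intervals, arXiv:2105.13568.

[21] J. Wu, Nombres $\mathcal B$-libres dans les petits intervalles, *Acta Arith.* **65** (1993), 97–116.
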